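# SHARP ORACLE BOUNDS FOR LOCALLY ADAPTIVE VOLATILITY ESTIMATION WITH AN APPLICATION TO VALUE-AT-RISK

Claude

*Autonomous unpublished manuscript*

We determine the exact first-order accuracy with which the current volatility of a nonstationary return series can be estimated adaptively. The proposed procedure corrects a preliminary estimate by projecting it on local confidence intervals, from the longest historical window to the shortest. The main result is a nonasymptotic "oracle" inequality for power loss whose leading constant is arbitrarily close to one. It holds for every predictable volatility process, without compactness assumptions and with an oracle that sees the realized path. The innovations may be normal or heavy tailed. A matching lower bound shows that one estimate attains the best possible constant for all moduli of continuity at once. The result strengthens the logarithmic risk bound of Spokoiny (2009) for the local change point (LCP) procedure. We also prove that no choice of critical values makes LCP optimal: with its default intervals it loses a factor of at least $5/3$.

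**1. Introduction.** This paper concerns estimation of the volatility $f(t^\diamond)=\sigma^2_{t^\diamond}$ from the preceding $n$ returns. The volatility is expected to be nearly constant over some recent period, but neither the length of this period nor the quality of the approximation is known.

Spokoiny (2009) selects the period by multiscale local change point tests. His main result, Theorem 4.7, assumes normal innovations and a compact parameter set. Let $m$ be one of the candidate lengths, and let the expected Kullback–Leibler modeling bias of a constant $\theta$ on the next larger interval be at most $\Delta$. Then
$$
\mathbb E\log\bigl(1+C_1\{m\mathcal K(\hat\theta^{\rm LCP},\theta)\}^{1/2}\bigr)\le\log\bigl(1+C_2\sqrt{\bar{\mathfrak z}}\bigr)+\Delta+C_3, \tag{1.1}
$$
where $\mathcal K$ is the Kullback–Leibler divergence and $\bar{\mathfrak z}$ is a critical value, bounded there by a multiple of $\log n$. This controls only the logarithm of the loss, and the bias enters the loss through a factor $e^{\Delta}$.

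Exponential dependence on the bias persists in Čížek, Härdle and Spokoiny (2009), Serdyukova (2009) and Spokoiny and Vial (2009). The last paper notes, in Remark 3.2, that a sharp oracle result would need a modified procedure. Delattre and Gaïffas (2011) analyze the method of Lepski (1990) with martingale noise and a random oracle, up to constant factors. Window selection under drift has also been studied by Mazzetto and Upfal (2023) and Huang and Wang (2023), whose bounds hold with high probability up to constant or logarithmic factors, and by Li, Lyu and Wang (2026) for risk forecasting. Exact constants are known in Gaussian white noise with a deterministic signal. Lepski and Spokoiny (1997) treat bandwidth selection for a given kernel and adaptation over Hölder classes. Klemelä and Tsybakov (2001) treat general scales of smoothness classes by optimal recovery.

Our aim is a pathwise oracle inequality with the exact constant and with no prescribed kernel or smoothness scale. Suppose that $|\log\sigma_{t^\diamond-i}-\log\sigma_{t^\diamond}|\le\omega_i$ for a nondecreasing sequence $\omega$, which may be random. Let $J$ be the Fisher information for $\log\sigma$, and define $\rho=\rho(\omega)$ by
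$$
\frac J2\sum_{i=1}^n(\rho-\omega_i)_+^2=r\log(e+n\rho^2). \tag{1.2}
$$
For a given loss power $2r$ we construct one estimate such that, for every $\eta>0$,
$$
\mathbb E\left(\frac{|\log(\hat\sigma/\sigma_{t^\diamond})|}{(1+\eta)\rho+C_\eta(\rho^2+n^{-1/2})}\right)^{2r}\le1 .
$$
The remainder is negligible throughout the nonparametric range $n^{-1/2}\ll\rho\ll1$. For every $\omega$ in this range, $\rho(\omega)$ cannot be improved by any estimate that has the parametric rate under constant volatility. In terms of the modeling bias, the leading term of our bound for a window of length $m$ is $\{\sqrt{\Delta^*}+\sqrt{r\log(n/m)}\}/\sqrt m$, where $\Delta^*$ is a maximal version of $\Delta$. We also obtain (1.1) for the new estimate with $\log(en/m)$ in place of $\log n$. Two things have changed relative to (1.1), the procedure and the measure of bias, and we prove that both changes are needed.

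Section 2 introduces the model and the local estimates. Section 3 defines the adaptive procedure. Section 4 contains the main result, Theorem 4.3, followed by the lower bounds and the comparison with LCP. Section 5 discusses Value at Risk.

**2. Volatility modeling. Local estimation and modeling bias.** Let $R_t=\sigma_t\varepsilon_t$ be adapted to a filtration $(\mathcal F_t)$. Here $\sigma_t>0$ is $\mathcal F_{t-1}$-measurable, and $\varepsilon_t$ is independent of $\mathcal F_{t-1}$ and has a known law that does not depend on $t$. Nothing else is assumed about $f(t)=\sigma_t^2$. Counting time backward from $t^\diamond$, write
$$
X_i=\log|R_{t^\diamond-i}|=x_i+\xi_i,\qquad x_i=\log\sigma_{t^\diamond-i},\qquad \xi_i=\log|\varepsilon_{t^\diamond-i}|.
$$
We observe the returns at the lags $i=1,\ldots,n$. The following condition is assumed throughout.

(E) $\mathbb Ee^{a|\xi_1|}<\infty$ for some $a>0$, and $\xi_1$ has an absolutely continuous density $\varphi$ with $J=\int\varphi'^2/\varphi<\infty$.

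It holds with $J=2$ for the normal law and with $J=2\nu/(\nu+3)$ for Student's $t_\nu$, $\nu>0$.

2.1. *The loss.* We use $d(\theta',\theta)=\frac12|\log(\theta'/\theta)|$, which is the error in $\log\sigma$. With $u=\frac12\log(\theta'/\theta)$, the divergence between centered normal laws with variances $\theta'$ and $\theta$ satisfies
$$
\mathcal K(\theta',\theta)=\tfrac12(e^{2u}-1-2u)\ \ge\ \chi(u):=\frac{u^2}{1+|u|}. \tag{2.1}
$$
For $u\ge0$ this is clear, and for $u<0$ it follows from $e^{-y}\ge(2-y)/(2+y)$, $y\ge0$. The ratio $\mathcal K/d^2$ tends to one as $d\to0$, and it is bounded above and below on compact parameter sets. The function $\chi$ is even and convex, and
$$
\tfrac12\min(u^2,|u|)\le\chi(u)\le\min(u^2,|u|),\qquad \chi(a+b+c)\le9\{\chi(a)+\chi(b)+\chi(c)\}.
$$

2.2. *Bias profiles and "oracle" accuracy.* A *profile* is a nondecreasing sequence $\omega\in[0,\infty]^n$ with $\omega_1<\infty$. For $\theta>0$ put $x=\frac12\log\theta$ and $u_i=x_i-x$. The pair $(\theta,\omega)$ is *admissible* for the realized volatility path if
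$$
\Bigl|\sum_{i\le j}u_i\Bigr|\le\sum_{i\le j}\omega_i,\qquad \sum_{i\le j}\chi(u_i)\le\sum_{i\le j}\omega_i^2,\qquad j=1,\ldots,n. \tag{2.2}
$$
In particular, this holds if $|u_i|\le\omega_i$ for all $i$.

Condition (2.2) also covers the modeling bias. Define
$$
\Delta_m(\theta)=\sum_{i\le m}\mathcal K(f(t^\diamond-i),\theta),\qquad \Delta^*_m(\theta)=m\max_{j\le m}\Delta_j(\theta)/j .
$$
The two quantities agree when the discrepancy from $\theta$ grows with the lag. Maximizing the bias over smaller windows is a device of Lepski, Mammen and Spokoiny (1997). Let $\omega^{b,m}$ be the profile equal to $b$ for $i\le m$ and to $\infty$ afterward. Then
$$
(\theta,\omega^{b,m})\ \text{ is admissible for }\ b=b_0+b_0^2,\quad b_0^2=\Delta_m^*(\theta)/m. \tag{2.3}
$$
Indeed, (2.1) and convexity give $\chi(j^{-1}\sum_{i\le j}u_i)\le j^{-1}\sum_{i\le j}\chi(u_i)\le b_0^2$ for $j\le m$, and $\chi(u)\le b_0^2$ implies $|u|\le b$.

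The *oracle accuracy* $\rho(\omega)$ is the positive root of (1.2). To see that it exists and is unique, divide (1.2) by $\rho^2$. The left side becomes continuous, bounded, nondecreasing and eventually positive, while the right side decreases strictly from $\infty$ to $0$.

2.3. *Accuracy of weighted local estimates.* For each integer $q\ge2$, fix a bounded function $\psi_q$ with two bounded derivatives such that
$$
\mathbb E\psi_q(\xi_1)=0,\qquad \mathbb E\psi_q'(\xi_1)=1,\qquad \mathbb E\psi_q^2(\xi_1)\le(1+1/q)/J.
$$
To obtain it, approximate the score $S=-\varphi'/\varphi$ in $L^2(\varphi)$ by a smooth compactly supported $h$. Both $\mathbb Eh^2$ and $\mathbb Eh'=\mathbb EhS$ are then close to $J$, so one can take $\psi_q=(h-\mathbb Eh)/\mathbb Eh'$.

A *weight of level $q$ and length $m\le n$* is a vector with $w_1\ge\cdots\ge w_m\ge w_1/q$ and $\sum w_i=1$. Thus $1/(qm)\le w_i\le q/m$, and the Euclidean norm satisfies $1/m\le\|w\|^2\le q/m$. We estimate $\bar x_w=\sum w_ix_i$ by the classical one-step construction
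$$
\tilde x_{q,w}=y_w+\sum_i w_i\psi_q(X_i-y_w),\qquad y_w=\sum_iw_iX_i-\mathbb E\xi_1 .
$$
The next bound is uniform in the approximating constant $x$. This allows the target to depend on the data.

THEOREM 2.1. *There is a constant $A_q\ge q$, depending only on $q$ and the innovation law, with the following property. For a weight $w$ of level $q$ and length $m$, put*
$$
\Omega_{q,w}=\sup_{x\in\mathbb R}\Bigl\{|\tilde x_{q,w}-\bar x_w|-\frac{A_q}m\sum_{i\le m}\chi(x_i-x)\Bigr\}_+,
$$
$$
s_{q,w}(z)=(1+1/q)\sqrt{2z/J}\,\|w\|+A_qz/m .
$$
*Then, for every predictable volatility and all $z\ge0$, $p>0$,*
$$
\mathbb P\{\Omega_{q,w}>s_{q,w}(z)\}\le A_qe^{-z},\qquad \mathbb E\{\Omega_{q,w}-s_{q,w}(z)\}_+^p\le C_{p,q}\,e^{-z}m^{-p/2}. \tag{2.4}
$$

PROOF. We drop the subscripts $q,w$. Constants $C$ depend on $q$ and the law. For $x\in\mathbb R$ put $u_i=x_i-x$ and $D(x)=\sum w_i\chi(u_i)$. The variables $\zeta_i=\psi'(\xi_i)-1$ are centered and bounded by a constant $L$. Let $\bar u$, $\bar\zeta$, $\bar\xi$ be the $w$-averages of $u_i$, $\zeta_i$, $\xi_i-\mathbb E\xi_1$.

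We have $X_i-y_w=\xi_i+v_i$ with $v_i=u_i-\bar u-\bar\xi$, and $\sum w_iv_i=-\bar\xi$. Since $|\psi(\xi+v)-\psi(\xi)-\psi'(\xi)v|\le C\chi(v)$,
$$
\Bigl|\tilde x-\bar x-\sum w_i\psi(\xi_i)-\sum w_i\zeta_iv_i\Bigr|\le C\sum w_i\chi(v_i).
$$
Let $\tau(u)=\max\{-1,\min(u,1)\}$ and $M(x)=\sum w_i\zeta_i\tau(x_i-x)$. Use the inequalities $|u-\tau(u)|\le\chi(u)$, $\chi(\bar u)\le D(x)$ and $|\bar\zeta a|\le C\{\bar\zeta^2+\chi(a)\}$ for real $a$. They give
$$
|\tilde x-\bar x|\le\Bigl|\sum w_i\psi(\xi_i)\Bigr|+|M(x)|+C\{D(x)+\chi(\bar\xi)+\bar\zeta^2\}. \tag{2.5}
$$
Let $z\ge1$. By the inequalities of Bernstein and Hoeffding, outside an event of probability $6e^{-z}$,
$$
\Bigl|\sum w_i\psi(\xi_i)\Bigr|\le\sqrt{2(1+1/q)z/J}\,\|w\|+Cz/m,
$$
and also $|\bar\xi|\le C(\sqrt{z/m}+z/m)$ and $\bar\zeta^2\le Cz/m$. In particular, $\chi(\bar\xi)\le Cz/m$.

To bound $M$, consider the points $x'=x_m+j/m$ with integer $|j|\le2qm^2$. There are at most $5qm^2$ of them, and each is $\mathcal F_{t^\diamond-m-1}$-measurable. Hoeffding's lemma, applied conditionally at each date of the window, yields
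$$
\mathbb E\exp\Bigl\{\pm mM(x')-\tfrac12L^2m^2\sum w_i^2\tau^2(x_i-x')\Bigr\}\le1 .
$$
So, outside an event of probability $2e^{-z}$, all these points satisfy
$$
|M(x')|\le\tfrac12L^2q\sum w_i\tau^2(x_i-x')+\{z+\log(5qm^2)\}/m .
$$
If $D(x)\le1$, then $\chi(x_m-x)\le qm$, hence $|x_m-x|\le2qm$, and $x$ is within $1/m$ of some $x'$. Both $\tau$ and $\tau^2$ are Lipschitz, and $\tau^2\le2\chi$. Therefore
$$
|M(x)|\le CD(x)+C(z+\log m)/m .
$$
If $D(x)>1$, the same bound follows from $|M(x)|\le L$.

Insert these estimates in (2.5). Since $m^{-1}\log m\le\|w\|$ and $\sqrt{1+1/q}<1+1/q$, the logarithmic term is absorbed by $s(z)$ once $z$ exceeds a constant $z_0$. A sufficiently large $A_q\ge8e^{z_0}$ now gives the first part of (2.4) for all $z\ge0$.

Finally, $s$ is subadditive, so $\mathbb P\{\Omega-s(z)>s(y)\}\le A_qe^{-z-y}$ for $y\ge0$. As $s(y)\le C(\sqrt y+y)m^{-1/2}$, integration gives the second part. □

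**3. Adaptive volatility estimation.** Fix $r>0$ and $\alpha>0$, and write $\ell_m=\log(en/m)$. The procedure needs a finite family of weights, a rule for combining the local estimates, and critical values.

3.1. *Choice of the weights.* Let $\mathcal W_q$ consist of the weights proportional to
$$
h_i=\sum_{l=1}^q\mathbf 1(i\le k_l2^a),
$$
with integers $a\ge0$ and $2q^3\ge k_1\ge\cdots\ge k_q\ge0$ such that $1\le m=k_12^a\le n$. These weights have level $q$. Since $2^a\le m\le2q^32^a$, there is a constant $C(q)$ such that
$$
\#\{w\in\mathcal W_q:\ j\le\ell_m<j+1\}\le C(q),\qquad j=1,2,\ldots. \tag{3.1}
$$
For a known profile, optimal recovery suggests weights proportional to $(\rho-\omega_i)_+$ [see Sacks and Ylvisaker (1978) and Donoho (1994)]. The family $\mathcal W_q$ contains a substitute for each of them.

LEMMA 3.1. *For a profile $\omega$, put $\rho=\rho(\omega)$, $\lambda=r\log(e+n\rho^2)$ and $N=2\lambda/(J\rho^2)$. There is $w\in\mathcal W_q$, of length $m$, such that $\omega_m\le\rho$, $N/2\le m\le q^2N+1$ and*
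$$
\sum_{i\le m}w_i\omega_i+\sqrt{2(1-1/q)\lambda/J}\,\|w\|\le(1+1/q)\rho. \tag{3.2}
$$

PROOF. The sequence $h_i=\lceil q(1-\omega_i/\rho)_+\rceil$ is nonincreasing with values in $\{0,\ldots,q\}$, and $\sum h_i^2\ge q^2N$ by (1.2). Truncate it at the first index $n_1$ with $\sum_{i\le n_1}h_i^2\ge q^2N$. Then $h_{n_1}\ge1$ and $N\le n_1\le q^2N+1$. For $i\le n_1$ we have $\omega_i<\rho$ and
$$
\omega_i+\rho h_i/q\le(1+1/q)\rho. \tag{3.3}
$$
Write $h_i=\sum_{l\le q}\mathbf 1(i\le n_l)$ with $n_1\ge\cdots\ge n_q$, so that $\|h\|^2=\sum(2l-1)n_l$. Let $2^a$ be the largest power of two not exceeding $\max(1,n_1/q^3)$. Round each $n_l$ down to a multiple of $2^a$, which changes it by at most $n_1/q^3$. The resulting sequence $h'\le h$ has length $m\in[n_1/2,n_1]$, and
$$
\|h'\|^2\ge\|h\|^2-n_1/q\ge(1-1/q)\|h\|^2\ge(1-1/q)q^2N .
$$
Since $n_1<2q^32^a$, the weight $w=h'/\sum h_i'$ belongs to $\mathcal W_q$. Inequality (3.3) also holds for $h'$. Averaging it with the weights $w_i$ and using $\sum w_ih_i'=\|h'\|\,\|w\|$ gives (3.2). □

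3.2. *The multiscale procedure.* List all pairs $(q,w)$ with $w\in\mathcal W_q$ for which
$$
q=2\qquad\text{or}\qquad A_q^4\le m/\ell_m. \tag{3.4}
$$
The list is finite because $A_q\ge q$. Number its elements $(q_k,w^{(k)})$, $k=1,\ldots,K$, so that the lengths satisfy $m_1\le\cdots\le m_K$. For the $k$th pair, write $\tilde x_k$ and $\Omega_k$ for the quantities of Section 2.3. Given critical values $\mathfrak z_k$, put
$$
s_k=s_{q_k,w^{(k)}}(\mathfrak z_k),\qquad\mathcal E_k=[\tilde x_k-s_k,\ \tilde x_k+s_k].
$$
Let $\Pi_k$ map a real number to the nearest point of $\mathcal E_k$. Starting from any preliminary estimate $\check\theta>0$, for example the LCP estimate or the global maximum likelihood estimate, define
$$
\hat x=\Pi_1\Pi_2\cdots\Pi_K\bigl(\tfrac12\log\check\theta\bigr),\qquad\hat\theta=e^{2\hat x}.
$$
The longest window acts first and the shortest acts last.

REMARK 3.1. Adaptation through confidence intervals is due to Lepski (1990) and Goldenshluger and Nemirovski (1997). The value $\hat x$ is a particular point of the last nonempty intersection $\mathcal E_1\cap\cdots\cap\mathcal E_k$, and the choice of this point is what gives the constant one. A single projection is a soft thresholding rule [cf. Bickel (1983)].

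3.3. *Critical values and "propagation."* We take
$$
\mathfrak z_k=(1+1/q_k)\,r\,\ell_{m_k}+a_{q_k}.
$$
As in the propagation approach of Spokoiny (2009), the constants $a_q$ are chosen so that false alarms cost only a small multiple of the parametric risk. Put $V=\max_k(\Omega_k-s_k)_+$.

LEMMA 3.2. *There are constants $a_q\ge0$, depending only on $q,r,\alpha$ and the innovation law, such that $\mathbb EV^{2r}\le\alpha n^{-r}$ for every $n$ and every predictable volatility.*

PROOF. By (2.4) and (3.1), the pairs of level $q$ contribute to $\sum_k\mathbb E(\Omega_k-s_k)_+^{2r}$ at most
$$
C_{2r,q}\,e^{-a_q}n^{-r}\sum_{w\in\mathcal W_q}(m/n)^{r/q}\le C'_{r,q}\,e^{-a_q}n^{-r}.
$$
Choose $a_q$ to make this at most $\alpha2^{-q}n^{-r}$. □

These constants are fixed from now on.

**4. Theoretical properties.** We first record a deterministic stability property. Combined with Lemma 3.2, it leads to the oracle inequality, whose optimality is then examined.

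4.1. *"Stability" and behavior under homogeneity.* Define
$$
T_k(x)=\max\Bigl\{|\tilde x_k-x|+s_k,\ \max_{l<k}\operatorname{dist}(x,\mathcal E_l)\Bigr\}.
$$

LEMMA 4.1. *For all $x,y,k$,*
$$
|\Pi_ky-x|\le\max\{|y-x|,\operatorname{dist}(x,\mathcal E_k)\},\qquad|\hat x-x|\le T_k(x).
$$

PROOF. The point $\Pi_ky$ lies between $y$ and $\Pi_kx$, which proves the first inequality. Immediately after $\Pi_k$ is applied, the current value is within $|\tilde x_k-x|+s_k$ of $x$. Now use the first inequality for $\Pi_{k-1},\ldots,\Pi_1$. □

Let $\mathbb P_\theta$ denote the model with $f\equiv\theta$. In this model the correction does almost no harm.

THEOREM 4.2. $\mathbb E_\theta\,d^{2r}(\hat\theta,\theta)\le\mathbb E_\theta\,d^{2r}(\check\theta,\theta)+\alpha n^{-r}$.

PROOF. For $x=\frac12\log\theta$ we have $|\tilde x_k-x|=\Omega_k$ for all $k$. Hence $d(\hat\theta,\theta)\le\max\{d(\check\theta,\theta),V\}$ by Lemma 4.1, and Lemma 3.2 applies. □

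4.2. *The sharp "oracle" result.* The estimate in the following theorem does not depend on $\eta$.

THEOREM 4.3. *Assume* (E). *For every $\eta>0$ there is a constant $C_\eta$, depending only on $\eta,r,\alpha$ and the innovation law, with the following property. For every $n$ and every predictable volatility there is a random variable $\Lambda\ge0$ with $\mathbb E\Lambda^{2r}\le1$ such that, simultaneously for all admissible pairs $(\theta,\omega)$,*
$$
d(\hat\theta,\theta)\le\Lambda\,\mathcal R_\eta(\omega),\qquad\mathcal R_\eta(\omega)=(1+\eta)\rho(\omega)+C_\eta\{\rho^2(\omega)+n^{-1/2}\}. \tag{4.1}
$$
*More precisely, $T_k(\frac12\log\theta)\le\Lambda\mathcal R_\eta(\omega)$ for some $k$ with $\omega_{m_k}<\infty$.*

PROOF. Fix $q\ge2$. Constants $c,C>0$ may depend on $q,r,\alpha$ and the law, but on nothing else. Put
$$
Z_q=\max_{w\in\mathcal W_q}m^{1/2}\ell_m^{-1/4}\,\Omega_{q,w}.
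$$
By (2.4) with $z=0$ and by (3.1), $\mathbb EZ_q^p\le C_p\sum_{j\ge1}j^{-p/4}<\infty$ for $p\ge8$. Hence
$$
\Xi=1+Z_2+Z_q+\sqrt n\,V
$$
satisfies $\mathbb E\Xi^{2r}\le C$. The rest of the argument is pathwise. Let $(\theta,\omega)$ be admissible, put $x=\frac12\log\theta$, and take $\rho,\lambda,N,w,m$ from Lemma 3.1.

*Step 1: the scale of $w$.* We claim that
$$
n^{-1}\le m^{-1}\le J\rho^2/\lambda,\qquad r\ell_m\le\lambda+C,\qquad c\rho^{-2}\le m/\ell_m\le C(1+\rho^{-2}). \tag{4.2}
$$
The first relation is $N/2\le m\le n$. Since $\lambda\ge r$, it gives $n/m\le Jn\rho^2/r$, and the second relation follows. Together they give the lower bound for $m/\ell_m$. The upper bound is trivial if $m=1$. Otherwise $m\le2q^2N$, so $y=m\rho^2$ satisfies
$$
y\le C\lambda\le C\{\ell_m+\log(e+y)\}.
$$
This implies $y\le C\ell_m$ and proves (4.2).

*Step 2: the case when $(q,w)$ is on the list.* Let $k$ be its number, and put
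$$
\varrho=\rho\lambda^{-1/4}+\rho^{3/2}+\rho^2 .
$$
Take $l\le k$. Then $\omega_i\le\rho$ for $i\le m_l$. The weights are nonincreasing, so summation by parts in (2.2) gives
$$
\Bigl|\sum_i w_i^{(l)}u_i\Bigr|\le\sum_i w_i^{(l)}\omega_i\le\rho .
$$
The second part of (2.2) gives $m_l^{-1}\sum_{i\le m_l}\chi(u_i)\le\rho^2$. By (3.4) and (4.2),
$$
A_{q_l}\le A_2+(m/\ell_m)^{1/4}\le C(1+\rho^{-1/2}).
$$
The definition of $\Omega_l$ therefore yields
$$
|\tilde x_l-x|\le\sum_iw_i^{(l)}\omega_i+\Omega_l+C\varrho. \tag{4.3}
$$
Since $n^{-1/2}\le C\varrho$ by (4.2), it follows that
$$
\operatorname{dist}(x,\mathcal E_l)\le\rho+V+C\varrho\le\rho+C\Xi\varrho,\qquad l<k .
$$

For $l=k$, (4.2) gives $\mathfrak z_k\le(1+1/q)\lambda+C$, $\|w\|\le C\rho\lambda^{-1/2}$ and $\mathfrak z_k/m\le C\rho^2$. Thus
$$
s_k\le(1+1/q)^{3/2}\sqrt{2\lambda/J}\,\|w\|+C\varrho,\qquad\Omega_k\le Z_q\ell_m^{1/4}m^{-1/2}\le CZ_q\varrho .
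$$
Combining these bounds with (4.3) and (3.2), we obtain
$$
T_k(x)\le c_q\rho+C\Xi\varrho,\qquad c_q=(1+1/q)^{5/2}(1-1/q)^{-1/2}. \tag{4.4}
$$

*Step 3: the remaining case.* If $(q,w)$ is not on the list, then $m/\ell_m<A_q^4$. By (4.2), $\rho\ge c$, so $\rho\le C\varrho$. Every pair of level 2 is listed. Steps 1 and 2 at level 2 therefore give an index $k$ with $\omega_{m_k}\le\rho$ and $T_k(x)\le C\Xi\varrho$. So (4.4) holds again.

*Step 4: choice of the constants.* For every $\delta>0$ there is $C'_\delta$ such that
$$
\varrho\le\delta\{\rho+C'_\delta(\rho^2+n^{-1/2})\}.
$$
For the term $\rho^{3/2}$ this is the inequality of the means. The term $\rho\lambda^{-1/4}$ is at most $\delta\rho/2$ unless $\lambda\le(2/\delta)^4$, and in that case $n\rho^2$ is bounded. With $C_\eta=C'_\delta$, inequality (4.4) implies $T_k(x)\le\Lambda\mathcal R_\eta(\omega)$ for
$$
\Lambda=c_q/(1+\eta)+C\delta\,\Xi .
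$$
This variable does not depend on $(\theta,\omega)$. Choose $q$ with $c_q<1+\eta$, and then $\delta$ so small that $\mathbb E\Lambda^{2r}\le1$. The latter is possible by Minkowski's inequality if $2r\ge1$, and by subadditivity of $y^{2r}$ otherwise. Lemma 4.1 completes the proof. □

4.3. *Bounds in terms of the modeling bias.* In this section the innovations are standard normal. Put
$$
\gamma_m(\theta)=\frac{\sqrt{\Delta_m^*(\theta)}+\sqrt{r\log(n/m)}}{\sqrt m},\qquad\gamma_m^0=\sqrt{\frac{r\log(n/m)}m}.
$$

THEOREM 4.4. *For every $\eta>0$ there is $C=C(\eta,r,\alpha)$ such that the following statements hold with $G_m(\gamma)=(1+\eta)\gamma+C(\gamma^4+m^{-1/2})$.*

(i) *For every positive random variable $\theta$, in particular for $\theta=f(t^\diamond)$,*
$$
\mathbb E\left(\frac{d(\hat\theta,\theta)}{\min_{m\le n}G_m(\gamma_m(\theta))}\right)^{2r}\le1 .
$$

(ii) *If $\theta$ and $m$ are deterministic and $\mathbb E\Delta_m(\theta)\le\Delta$, then*
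$$
\mathbb E\log\bigl(1+\{d(\hat\theta,\theta)/G_m(\gamma_m^0)\}^{2r}\bigr)\le\Delta+\log2 .
$$

PROOF. Take the profile (2.3) and write $\gamma=\gamma_m(\theta)$. Equation (1.2) reads $\rho=b+\{r\log(e+n\rho^2)/m\}^{1/2}$. Hence, for any $\delta>0$,
$$
\rho\le\gamma+\gamma^2+\{r\log(e+m\rho^2)/m\}^{1/2}\le\gamma+\gamma^2+\delta\rho+C_\delta m^{-1/2}.
$$
Also $\gamma^2\le\delta\gamma+\delta^{-2}\gamma^4$. Taking $\delta$ small gives $\mathcal R_{\eta/2}(\omega^{b,m})\le G_m(\gamma)$, and (i) follows from Theorem 4.3.

Part (ii) uses the change of measure argument of Spokoiny (2009). The statistic $T=\min\{T_k(\frac12\log\theta):m_k\le m\}$ bounds $d(\hat\theta,\theta)$ and depends only on $X_1,\ldots,X_m$. By the last assertion of Theorem 4.3 for $\omega^{0,m}$, the variable $\zeta=\{T/G_m(\gamma_m^0)\}^{2r}$ has $\mathbb E_\theta\zeta\le1$. By the chain rule and convexity, the divergence of the law of $(X_1,\ldots,X_m)$ under $\mathbb P$ from its law under $\mathbb P_\theta$ is at most $\mathbb E\Delta_m(\theta)$. The entropy inequality now gives $\mathbb E\log(1+\zeta)\le\Delta+\log\mathbb E_\theta(1+\zeta)$. □

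REMARK 4.1. Let $r=1/2$, let $\theta$ lie in a known compact interval, and project $\hat\theta$ on that interval. Then $\mathcal K^{1/2}(\hat\theta,\theta)\le C\min\{d(\hat\theta,\theta),1\}$. Use (ii) if $\gamma_m^0\le1$, and boundedness otherwise. The result is
$$
\mathbb E\log\bigl(1+\{m\mathcal K(\hat\theta,\theta)\}^{1/2}\bigr)\le\tfrac12\log\log(en/m)+\Delta+C .
$$
This is (1.1) with $\log(en/m)$ in place of $\bar{\mathfrak z}$. It holds for every $m$, and the bias is measured on the window itself.

REMARK 4.2. Part (i) fails for every estimate if $\Delta_m^*$ is replaced by $\Delta_m$. To see this, let $m=\lceil\sqrt n\rceil$. Suppose that an estimate $\theta^\circ$ satisfies $d(\theta^\circ,\theta)\le B\sqrt{m^{-1}\log n}$ with probability at least $1/2$ whenever $\Delta_m(\theta)=0$. Take $x_i=2B\sqrt{m^{-1}\log n}$ for $i\le m$ and $x_i=0$ otherwise. Then $\Delta_n(1)\sim4B^2\log n$. For large $n$, the triangle inequality gives, with probability at least $1/2$,
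$$
\sqrt n\,d(\theta^\circ,1)\ge n^{1/4}\ge\exp\{\Delta_n(1)/(17B^2)\}.
$$
So exponential dependence on the ordinary modeling bias cannot be avoided.

4.4. *Optimality for every profile.* For the lower bound we add a regularity condition.

(L) The innovation law is symmetric, $\varphi>0$, and as $h\to0$ the variable $\log\{\varphi(\xi_1)/\varphi(\xi_1+h)\}$ has mean $Jh^2/2+o(h^2)$ and variance $O(h^2)$.

In the normal case this variable is $\varepsilon^2(e^{2h}-1)/2-h$, so (L) holds. For Student's laws it follows from Taylor's formula, since the first three derivatives of $\log\varphi$ are bounded.

We consider arbitrary estimates $\theta^\circ$ that perform well at one constant volatility:
$$
\mathbb E_1\min\{d(\theta^\circ,1),1\}^{2r}\le B_nn^{-r},\qquad B_n\ge1. \tag{4.5}
$$
Any bound of the form (4.1), whatever its constants, implies (4.5) with bounded $B_n$, as one sees by taking $\omega\equiv0$. The argument below follows the two-point method of Lepski (1990) and Brown and Low (1996). Limits are taken as $n\to\infty$.

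THEOREM 4.5. *Assume* (L) *and* (4.5). *Let $\omega=\omega^{(n)}$ be any deterministic profiles such that $\rho=\rho(\omega)\to0$, $n\rho^2\to\infty$ and $\log B_n=o(\log(n\rho^2))$. For every $\eta\in(0,1/2)$ there are deterministic volatilities with $|x_i-x_0|\le\omega_i$, $i\le n$, for which*
$$
\mathbb P\{d(\theta^\circ,f(t^\diamond))\ge(1-2\eta)\rho\}\to1 .
$$

The proof rests on the following lemma.

LEMMA 4.6. *Assume* (L). *Let $\lambda\to\infty$, and let the $x_i$ be deterministic with $\max|x_i|\to0$ and $(J/2)\sum_{i=1}^nx_i^2\le c\lambda$ for a fixed $c<1$. If events $\mathcal A$ determined by the observations satisfy $\mathbb P_1(\mathcal A)\le e^{-\lambda+o(\lambda)}$, then $\mathbb P(\mathcal A)\to0$.*

PROOF. By symmetry the signs of the returns carry no information. Under $\mathbb P$, the log-likelihood ratio is $Y=\sum\log\{\varphi(\xi_i)/\varphi(\xi_i+x_i)\}$. Its mean is at most $(c+o(1))\lambda$ and its variance is $O(\lambda)$. For $c<c'<1$, Chebyshev's inequality gives
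$$
\mathbb P(\mathcal A)\le\mathbb P(Y>c'\lambda)+e^{c'\lambda}\mathbb P_1(\mathcal A)\to0.\qquad\square
$$

PROOF OF THEOREM 4.5. Put $x_0=(1-\eta)\rho$ and $x_i=(1-\eta)(\rho-\omega_i)_+$. Then $|x_i-x_0|\le\omega_i$. By (1.2), $(J/2)\sum_{i=1}^nx_i^2=(1-\eta)^2\lambda$ with $\lambda=r\log(e+n\rho^2)$. For $\mathcal A=\{d(\theta^\circ,1)>\eta\rho\}$, Markov's inequality gives
$$
\mathbb P_1(\mathcal A)\le B_n(\eta^2n\rho^2)^{-r}=e^{-\lambda+o(\lambda)}.
$$
By Lemma 4.6, $\mathbb P(\mathcal A)\to0$. Outside $\mathcal A$ the error is at least $(1-2\eta)\rho$. □

Theorems 4.3 and 4.5 together show that, whenever $n^{-1/2}\ll\rho(\omega)\ll1$,
$$
\sup_{f:\ |x_i-x_0|\le\omega_i,\ i\le n}\bigl\{\mathbb E\,d^{2r}(\hat\theta,f(t^\diamond))\bigr\}^{1/(2r)}=(1+o(1))\rho(\omega),
$$
and that no estimate satisfying (4.5) with bounded $B_n$ does better. The profiles $\omega^{b,m}$ show that neither of the two coefficients in $\gamma_m(\theta)$ can be reduced.

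REMARK 4.3. For $\omega_i=L(i/n)^\beta$, approximate the sum in (1.2) by an integral. Since $\int_0^1(1-t^\beta)^2dt=2\beta^2/\{(\beta+1)(2\beta+1)\}$, this gives
$$
\rho(\omega)\sim L^{1/(2\beta+1)}\left(\frac{r(\beta+1)\log n}{J\beta^2n}\right)^{\beta/(2\beta+1)}.
$$
This special case is the one-sided volatility analog of the Hölder constant of Lepski and Spokoiny (1997).

4.5. *Switching regime model.* Let the innovations be standard normal, and let $f$ be constant at the lags $0,\ldots,m$, where $\log m/\log n$ has a limit in $(0,1)$. By Theorem 4.4, the risk of $\hat\theta$ is at most $(1+o(1))\gamma_m^0$, whatever happened before the last switch. We now show that LCP cannot achieve this.

The LCP procedure uses lengths $N_0<N_1<\cdots$, the last of which is $n$, with $0<\mathfrak u_0\le N_{j-1}/N_j\le\mathfrak u<1$. Let $\tilde\theta_j$ be the mean of the last $N_j$ squared returns. Its $j$th test statistic is
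$$
U_j=\max_{N_{j-1}<s\le N_j}\bigl\{s\,\mathcal K(\theta'',\tilde\theta_{j+1})+(N_{j+1}-s)\,\mathcal K(\theta',\tilde\theta_{j+1})\bigr\},
$$
where $\theta''$ and $\theta'$ are the mean squared returns at the lags $1,\ldots,s$ and $s+1,\ldots,N_{j+1}$. Given deterministic critical values $z_j$, the estimate is $\hat\theta^{\rm LCP}=\tilde\theta_\kappa$, where $\kappa$ is the largest index such that $U_j\le z_j$ for all $1\le j\le\kappa$.

The propagation condition (3.4) and Theorem 2.4 of Spokoiny (2009) bound $\mathbb E_1\mathcal K^r(\tilde\theta_j,\hat\theta^{\rm LCP})$ and $\mathbb E_1\mathcal K^r(\tilde\theta_j,1)$ by $Cn^{-r}$ for the last candidate $j$. Since $\min(d,1)^2\le2\mathcal K$, that calibration implies (4.5) with bounded $B_n$.

THEOREM 4.7. *Let the critical values be any for which $\hat\theta^{\rm LCP}$ satisfies* (4.5) *with $B_n=n^{o(1)}$. Let $m=N_k$ be as above. For every $c<(1-\mathfrak u_0^2)^{-1/2}$ there are volatilities with a single jump, constant at the lags $0,\ldots,m$, such that*
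$$
\mathbb P\{d(\hat\theta^{\rm LCP},f(t^\diamond))\ge c\,\gamma_m^0\}\to1 .
$$

PROOF. Write $\gamma=\gamma_m^0$ and $\lambda=m\gamma^2=r\log(n/m)$. Choose $b,c'>0$ and an integer $M\ge1$ with
$$
b^2(1-\mathfrak u_0^2)<c'<1,\qquad b(1-\mathfrak u^M)>c,
$$
and put $l=k+M$. Then $N_{l+1}\asymp m$.

We first bound the false alarm probability. Under $\mathbb P_1$, the last $N_{l+1}$ squared returns divided by their sum are independent of $\tilde\theta_{l+1}$. They determine the event $\{\kappa<l\}$ and, on that event, the ratio $\tilde\theta_\kappa/\tilde\theta_{l+1}$. The density of $\log\tilde\theta_{l+1}$ is at most $C\sqrt m$. So, conditionally on $\{\kappa<l\}$, the error exceeds a fixed multiple of $m^{-1/2}$ with probability at least $1/2$. By (4.5),
$$
\mathbb P_1(\kappa<l)\le CB_n(m/n)^r=e^{-\lambda+o(\lambda)}. \tag{4.6}
$$

Next let the $x_i$ be deterministic and uniformly $O(\gamma)$. Let $k\le j\le l$ and $N=N_{j+1}$. Both parts of every split in $U_j$ have length of order $m$. Denote the means of $x_i$ over them by $\bar x''$ and $\bar x'$. Kolmogorov's inequality gives $\theta''=1+2\bar x''+o_P(\gamma)$ and $\theta'=1+2\bar x'+o_P(\gamma)$, uniformly in $s$. Expanding $\mathcal K$, we get
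$$
U_j=\max_{N_{j-1}<s\le N_j}\frac{s(N-s)}N(\bar x''-\bar x')^2+o_P(\lambda). \tag{4.7}
$$

Apply this to a sequence $x_i$ that is constant on $[1,N_j]$, constant on $(N_j,N]$ and zero afterward, with $\sum x_i=0$ and $\sum x_i^2=c'\lambda$. The split $s=N_j$ gives $U_j\ge c'\lambda+o_P(\lambda)$. By (4.6) and Lemma 4.6, $U_j\le z_j$ with probability tending to one. Hence
$$
z_j\ge(c'-o(1))\lambda,\qquad k\le j\le l. \tag{4.8}
$$

Finally, take $x_i=b\gamma$ for $0\le i\le m$ and $x_i=0$ otherwise. The statistics $U_j$, $j<k$, have their null joint law. By (4.6), none of them rejects, with probability tending to one. For $k\le j\le l$ and $s\ge m$, the expression maximized in (4.7) equals
$$
b^2\lambda\,\frac ms\Bigl(1-\frac sN\Bigr)\le b^2(1-\mathfrak u_0^2)\lambda .
$$
For $s<m$ it equals $b^2\gamma^2s(N-m)^2/\{N(N-s)\}$, which is at most its value at $s=m$. So (4.8) implies $\mathbb P(\kappa\ge l)\to1$. By Chebyshev's inequality and the geometric growth of $N_j$,
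$$
\max_{j\ge l}\tilde\theta_j\le1+\mathfrak u^M(e^{2b\gamma}-1)+O_P(m^{-1/2}).
$$
The error is therefore at least $b(1-\mathfrak u^M)\gamma-o_P(\gamma)$. □

REMARK 4.4. Only the ratios $N_{j-1}/N_j$ with $j\ge k$ enter the proof. For the default growth rate $1.25$ of Spokoiny (2009) they tend to $0.8$. The worst case error of LCP is then asymptotically at least $5/3$ times that of $\hat\theta$.

**5. Application to Value at Risk.** Let $Q_p\ne0$ be the $p$-quantile of the innovations. The one-day Value at Risk is $\mathrm{VaR}=-\sigma_{t^\diamond}Q_p$, and its plug-in estimate is $\widehat{\mathrm{VaR}}=-\hat\theta^{1/2}Q_p$. Since
$$
\bigl|\log(\widehat{\mathrm{VaR}}/\mathrm{VaR})\bigr|=d(\hat\theta,f(t^\diamond)),
$$
Theorems 4.3 and 4.5 identify $\rho(\omega)$ as the optimal relative error of adaptive VaR forecasting, for all such $p$ at once. For example, $m$ days after a switch of regime, with $m$ as in Section 4.5, this error is asymptotically $\{2r\log(n/m)/(Jm)\}^{1/2}$. For the $t_5$ innovations used in the empirical part of Spokoiny (2009), $J=5/4$, so the error is $\sqrt{8/5}$ times its normal value.

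These conclusions concern the leading term and a known innovation law. The constants $A_q$, $a_q$ and $C_\eta$ have not been optimized, and no claim is made about numerical performance in short samples.
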